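\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{question}{Question}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\p}{\partial}
\newcommand{\cob}{\curlyeqprec}
\newcommand{\ecob}{\prec}
\newcommand{\tT}{\mathcal T}
\newcommand{\nN}{\mathcal N}
\newcommand{\wX}{\widehat X}

\title[Cobordisms to overtwisted contact $3$-manifolds]{Symplectic Cobordisms to Overtwisted Contact $3$-Manifolds: a Criterion and an Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wendl proved that a contact $3$-manifold with planar torsion is strongly symplectically cobordant to an overtwisted one. We turn this into a necessary and sufficient condition: such a cobordism exists if and only if there is an exact cobordism to a manifold with \emph{primitive} planar torsion, a notion lying between Wendl's and its spinal generalization. Primitivity cannot be dropped. We construct manifolds with spinal planar torsion, and hence with vanishing ECH contact invariant, that are not cobordant to any overtwisted manifold. They represent infinitely many cobordism classes. The tools are Donaldson divisors in arbitrary symplectic caps and a divisibility theorem for symplectic spheres in caps.
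\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Etnyre and Honda \cite{EH}, an overtwisted contact $3$-manifold is Stein cobordant to every contact $3$-manifold. The manifolds that are symplectically cobordant to an overtwisted one therefore form the lowest class in the cobordism preorder. Gay \cite{Ga} showed that this class contains everything with Giroux torsion at least~$2$, and the main theorem of Wendl's paper \cite{W1} places in it everything with planar torsion.

Two necessary conditions for membership have been found since. The contact invariant in Embedded Contact Homology must vanish, by an argument of Hutchings (see \cite{W1}, and Echeverria \cite{Ec} for the monopole version). The algebraic planar torsion must be finite, by Moreno and Zhou \cite{MZ}; see also \cite{Zh}. Meanwhile Lisi, Van Horn-Morris and Wendl extended planar torsion to spinal open books. They proved that it still obstructs strong fillings \cite{LVW1}, that it makes the ECH contact invariant vanish, and that it implies algebraic torsion in the sense of \cite{LW}; see \cite[\S1.5]{LVW2}.

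One would like to know whether Wendl's theorem has a converse, whether it extends to spinal planar torsion, and whether vanishing of the contact invariant is already enough. We prove a converse up to exact cobordism, and answer the other two questions in the negative. The main statements are in \S\ref{sec:results}, and the two theorems about caps on which they rest are in \S\ref{sec:caps}. Examples are discussed in \S\ref{sec:examples}, and the remaining proofs occupy \S\ref{sec:details}.

\subsection{Definitions and main results}\label{sec:results}

Contact manifolds will be closed, connected, $3$-dimensional, positive and co-oriented, and we often omit $\xi$ from the notation. Cobordisms and caps are connected, and are strong unless stated otherwise. As in \cite{W1}, $M\cob M'$ means that there is a cobordism with concave boundary $M$ and convex boundary~$M'$. We write $M\ecob M'$ if there is an exact one, meaning that the symplectic form has a global primitive restricting to contact forms on both ends.

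A \textbf{spinal open book} \cite{LVW1} divides a $3$-manifold into a \textbf{spine} $\Sigma\times S^1$ and a \textbf{paper}, which fibers over $S^1$. The components of $\Sigma$ are the \textbf{vertebrae}, and the components of the fibers of the paper are the \textbf{pages}. Pages meet the spine in circles $\{*\}\times S^1$. The \textbf{multiplicity} at a torus between spine and paper is the number of boundary circles of one page on that torus.

\begin{defn}\label{defn:primitive}
Let $M_0\subset M$ be a compact connected domain, possibly all of $M$, on which $\xi$ is supported by a spinal open book. A page $P$ of genus zero that misses $\p M_0$ is called a \textbf{planar page} of~$M$. It is \textbf{primitive} if some spine component $Z$ contains exactly one boundary circle of~$P$. In that case let $R$ be the union of the other spine components that meet~$P$.

We say that $M$ has \textbf{primitive planar torsion} if these data can be chosen so that some page meeting $Z$ does not become a disk when its boundary circles in $R$ are capped with disks.
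\end{defn}

For comparison, $M$ has \textbf{spinal planar torsion} if it has a planar page whose spinal open book is not symmetric. This means that $\p M_0\neq\emptyset$, or that two pages differ in topological type or in their number of boundary circles on some spine component. Primitive planar torsion clearly implies this. Planar torsion in the original sense of \cite{W1,W2} is always primitive (\S\ref{sec:original}), so the following theorem contains \cite[Theorem~1]{W1}.

\begin{thm}\label{thm:main}
For a contact $3$-manifold $M$, the following are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $M\cob M'$ for some overtwisted $M'$.
\item Some cap of $M$ contains a symplectic sphere and a symplectic torus, both of square~$1$, which meet once, transversely and positively.
\item $M\ecob Y$ for some $Y$ with primitive planar torsion.
\end{enumerate}
\end{thm}

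The implication (iii)$\Rightarrow$(i) is Wendl's argument, carried out with the spine removal surgery of \cite{LVW1}. The new part is (i)$\Rightarrow$(iii). It says that, up to exact cobordism, that argument accounts for every manifold that is cobordant to an overtwisted one. The same proof supplies converses to Theorems~3 and~4 of \cite{W1}, in the case of strong cobordisms.

\begin{thm}\label{thm:others}
Let $M$ be a contact $3$-manifold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Some cap of $M$ contains a symplectic sphere of square~$0$ if and only if $M\ecob Y$ for some $Y$ with a planar page.
\item $M\cob(S^3,\xi_0)$ if and only if $M\ecob Y$ for some $Y$ with a primitive planar page.
\end{enumerate}
\end{thm}

The word ``primitive'' cannot be deleted from either theorem.

\begin{thm}\label{thm:examples}
For each $m\ge2$ there is a contact $3$-manifold $M_m$ with the following properties.
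\begin{enumerate}
\item $M_m$ has spinal planar torsion. Hence it is not strongly fillable, and its ECH contact invariant with integer coefficients vanishes.
\item $M_m$ is not cobordant to $(S^3,\xi_0)$ or to any overtwisted manifold.
\item If $M_m\cob M_n$, then $m$ divides $n$.
\end{enumerate}
\end{thm}

Question~1 of \cite{W1} asked whether every non-fillable manifold is cobordant to an overtwisted one. Gay \cite{Ga} asked equivalently whether there are more than two classes under mutual, possibly disconnected, cobordism. The counterexamples recorded in \cite{W1,MZ} are detected by a nonzero contact invariant. Theorem~\ref{thm:examples} gives infinitely many classes on which that invariant vanishes.

\subsection{Two theorems on symplectic caps}\label{sec:caps}

The converses above come from a version of Donaldson's theorem \cite{Do} in which the divisor avoids a concave boundary.

\begin{thm}\label{thm:divisor}
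Let $(X,\omega)$ be a cap of $(M,\xi)$, and let $C\subset X\setminus M$ be a nonempty finite union of closed symplectic surfaces with only positive transverse double points. After a small perturbation of $\omega$ in the interior and a small isotopy of $C$, there is a closed connected symplectic surface $D\subset X\setminus M$ such that:
\begin{enumerate}
\item $D$ meets each surface in $C$, and the singularities of $C\cup D$ are $\omega$-orthogonal double points;
\item $\omega$ has a primitive on $X\setminus D$ that restricts to a contact form for $\xi$ on~$M$.
\end{enumerate}
\end{thm}

Caps containing such a divisor were introduced by Li, Mak and Yasui \cite{LMY} under the name \emph{Donaldson caps}, and Li and Mak \cite{LM2} constructed one for every contact $3$-manifold. We need the divisor in a cap that is given in advance. Our analytic input is Mohsen's transversality theorem \cite{Mo}. The idea of using a large section to keep a divisor away from a subset goes back to \cite{AGM}.

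The obstruction behind Theorem~\ref{thm:examples} is the following.

\begin{thm}\label{thm:divisible}
Let $m\ge2$, and let $(M,\xi)$ be supported by a spinal open book in which all vertebrae have positive genus and all multiplicities of genus zero pages are divisible by~$m$. If $S$ is an embedded symplectic sphere of square~$0$ in a cap $X$ of $M$, then
\[
S\cdot B\equiv0\pmod m\qquad\text{for all }B\in H_2(X;\ZZ).
\]
\end{thm}

To prove it we let $S$ slide down the negative end until it breaks into pages and planes. Positivity of intersections forces all the planes attached to one torus to be homologous, and their number is a multiple of~$m$. The holomorphic pages and their uniqueness are adapted from \cite{W2,LVW2}, and the use of spheres follows McDuff \cite{Mc}.

\section{Examples and discussion}\label{sec:examples}

\subsection{The original planar torsion is primitive}\label{sec:original}

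A blown up summed open book is a spinal open book whose vertebrae are disks and annuli \cite{LVW1}. In a connected planar torsion domain in the sense of \cite{W1}, choose an interior planar piece whose page $P$ has as few boundary circles as possible. Let $Z$ be the spine component around one of the boundary tori of this piece, and let $P'$ be the page on the other side. Then $Z$ contains exactly one boundary circle of~$P$.

Suppose $P'$ becomes a disk after capping along $R$. Then $P'$ is planar, and all of its boundary circles lie on boundary tori of the chosen piece. By minimality $P$ has no further boundary circles, so the domain is symmetric, contrary to its definition. (This is the reasoning of \cite[Prop.~3.4]{W1}.)

\subsection{The manifolds $M_m$}

Remove from $S^2$ a collection of $m$ disks that are cyclically permuted by a rotation of order~$m$. The mapping torus of this rotation has a single boundary torus, of multiplicity~$m$. Take it as one component of the paper. The other component is $F\times S^1$, where $F$ is a torus with one disk removed. The spine is $\Sigma\times S^1$, where $\Sigma$ is a torus with two disks removed. Let $M_m$ be the contact manifold supported by the resulting spinal open book.

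\begin{proof}[Proof of Theorem~\ref{thm:examples}, assuming Theorem~\ref{thm:divisible}]
The two kinds of pages are not diffeomorphic, and one kind is planar. So (1) follows from \cite[\S1.3]{LVW1} and \cite[\S1.5]{LVW2}.

If $M_m\cob S^3$, then adding the complement of a ball in $\CC P^2$ gives a cap containing a sphere of square~$1$. Blowing up a point on it produces a sphere of square~$0$ that meets the exceptional sphere once, contradicting Theorem~\ref{thm:divisible}. Since overtwisted manifolds are cobordant to $S^3$, this proves (2).

For (3), attach $\Sigma\times\DD^2$ to $M_n$ by spine removal (see \S\ref{sec:review}). The new boundary consists of a sphere bundle and a torus bundle over~$S^1$. Cap the first with $S^2\times\DD^2$. Cap the second with a Lefschetz fibration \cite{El3}, made simply connected by a fiber sum with the rational elliptic surface. The boundary circles of $\Sigma\times\{0\}$ bound in these two caps, and the first of them winds $n$ times around $\p\DD^2$. Thus $\Sigma\times\{0\}$ closes up to a class $B$ with $(S^2\times\{0\})\cdot B=\pm n$. If $M_m\cob M_n$, then $B$ and this sphere lie in a cap of $M_m$, so $m$ divides~$n$.
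\end{proof}

\subsection{What remains open}

Theorem~\ref{thm:main} is a geometric criterion, and we know of no computable invariant that decides it. We also do not treat weakly concave boundaries, where the proof of Theorem~\ref{thm:divisor} does not apply. Finally, we have not shown that our exact cobordisms are Stein.

\begin{question}
Can the exact cobordisms in Theorems~\ref{thm:main} and~\ref{thm:others} be chosen to be Stein?
\end{question}

\section{The details}\label{sec:details}

We fix a model for spinal open books in \S\ref{sec:review}. Theorem~\ref{thm:divisor} is proved in \S\ref{sec:donaldson}, and Theorems~\ref{thm:main} and~\ref{thm:others} follow in \S\ref{sec:proofs}. The last three subsections prove Theorem~\ref{thm:divisible}, and use only the model from \S\ref{sec:review}.

\subsection{Review of spinal open books}\label{sec:review}

Write $S^1=\RR/\ZZ$, and let $\psi:M_P\to S^1$ be the paper. Between spine and paper we insert \textbf{necks} $[0,1]\times S^1\times S^1$ with coordinates $(\rho,\phi,\theta)$. Here $\rho$ increases toward the paper and $\theta$ is the fiber coordinate of the spine. The map $\psi$ extends over a neck of multiplicity $\ell$ as $\ell\phi$.

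Choose positive functions $a,b$ on $[0,1]$ such that:
\begin{itemize}
\item $a=1$ on $[0,\frac14]$ and $a'<0$ on $(\frac14,1]$;
\item $b=1+\rho$ on $[0,\frac12]$, $b'>0$ on $[0,\frac34)$, and $b=2$ on $[\frac34,1]$;
\item $-a'/b'$ has positive derivative on $(\frac14,\frac34)$.
\end{itemize}
Let $\sigma$ be a Liouville form on $\Sigma$ that extends $b\,d\psi$. Let $\beta$ be a $1$-form on $M_P$ that extends $a\,d\theta$ and has $d\beta>0$ on the pages. For large $K$,
\begin{equation}\label{eqn:alpha}
\alpha=\begin{cases}
d\theta+K\sigma&\text{on the spine},\\
a\,d\theta+Kb\,d\psi&\text{on the necks},\\
\beta+2K\,d\psi&\text{on }M_P
\end{cases}
\end{equation}
is a contact form. It is a Giroux form once the regions $\{\rho\le\frac14\}$ are counted as spine. So it defines the supported contact structure, which is unique up to isotopy \cite[\S1.1]{LVW1}.

\smallskip
\noindent\textbf{Spine removal} \cite[Theorem~D and \S1.2]{LVW1}. Suppose $\xi$ is supported by a spinal open book on a domain in $M$, and $R=\Sigma'\times S^1$ is a union of spine components. Attaching $\Sigma'\times\DD^2$ along $R$ gives a symplectic manifold with concave boundary~$M$. In the new boundary, $R$ is deleted and the adjacent boundary circles of pages are capped with disks. Components with closed pages are symplectic fibrations over~$S^1$. The other components are weakly convex, for a contact structure supported by the new spinal open book. Boundary components of either type can be capped \cite{El3}.

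\begin{lemma}[cf.~{\cite[\S1.3]{LVW1}}]\label{lemma:OT}
If a spine component $Z$ meets both a disk page $P$ and a page $P'$ that is not a disk, then $\xi$ is overtwisted.
\end{lemma}

\begin{proof}
Join $\p P$ to a boundary circle of $P'$ by an annulus made of fibers of~$Z$.

If $\p P'$ is connected, this gives a closed surface of genus $g\ge1$ on which the Euler class of $\xi$ evaluates to $\pm(\chi(P)-\chi(P'))=\pm2g$. This violates Eliashberg's bound $2g-2$ for tight structures \cite{El2}.

Otherwise let $c\subset P'$ be a curve parallel to the chosen boundary circle. Both components of $P'\setminus c$ meet $\p P'$, so we may choose $\beta$ to vanish along~$c$. Then $c$ is Legendrian, and its contact framing is the page framing. It bounds a disk consisting of $P$, the annulus and a collar in $P'$, so it is an unknot with $\operatorname{tb}=0$.
\end{proof}

\subsection{Donaldson divisors in a cap}\label{sec:donaldson}

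\begin{proof}[Proof of Theorem~\ref{thm:divisor}]
Choose a collar $[1-\delta,1+\delta]\times M$, disjoint from $C$, on which $\p X=\{r=1-\delta\}$ and $\omega=d(r\alpha)$. Here $\alpha$ is any suitable contact form for~$\xi$. The pair $(\omega,r\alpha)$ defines a cohomology class relative to the collar. Make this class rational by adding a small closed form supported outside the collar, and then integral by scaling $\omega$ and~$\alpha$. There is now a Hermitian line bundle $L$ of curvature $-2\pi i\omega$, trivialized over the collar so that $\nabla=d-2\pi i\,r\alpha$.

By \cite[Lemma~2.3]{Go} we may assume that the double points of $C$ are orthogonal. Choose a compatible $J$ that makes $C$ holomorphic and that, on the collar, preserves $\xi$ and sends $r\p_r$ to the Reeb field.

\smallskip
\emph{Step 1: a transverse section.}
Sections $s_0$ of $L^k$, $k\to\infty$, are called asymptotically holomorphic if $|\nabla^js_0|=O(k^{j/2})$ for $j\le2$ and $|\nabla^j\bar\p s_0|=O(k^{j/2})$ for $j\le1$. Mohsen \cite[\S1 and \S2.2]{Mo} proves the following. Given a compact submanifold $N$, such a sequence can be perturbed, with arbitrarily small constants in these estimates, so that for some $\eta>0$ and all large~$k$,
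\begin{equation}\label{eqn:transverse}
\max\bigl\{|s_0|,\;k^{-1/2}\bigl|\nabla s_0|_{TN}\bigr|\bigr\}\ge\eta\qquad\text{along }N.
\end{equation}
If $N$ is a real hypersurface, $TN$ may be replaced by $TN\cap JTN$.

Estimate \eqref{eqn:transverse} survives further small perturbations, with a smaller~$\eta$. We can therefore achieve it with one $\eta<1$ for $N=X$,\footnote{To reduce this case to that of a closed submanifold, enlarge $X$ to an open manifold $X^+$. Apply the theorem in $X^+\times\CC$ to a closed hypersurface of $X^+\times\RR$ containing $X\times\{0\}$, and restrict to $X^+\times\{0\}$.} for each surface in $C$, and for $N=\{r=1\}$ with $\xi$ in place of~$TN$.

\smallskip
\emph{Step 2: pushing the zeros off the boundary.}
On the collar, consider the section $e=\exp(-2\pi k(r-1))$ of $L^k$. It satisfies
\[
\nabla e=-2\pi k\,(dr+i\,r\alpha)\,e .
\]
So $e$ is holomorphic, and $\nabla e$ vanishes on~$\xi$. Choose cutoff functions $\chi_\pm$, independent of~$k$, as follows: $\chi_+$ is supported in the collar and equals $1$ for $r\le1+\delta/2$, while $\chi_-$ vanishes near $\p X$ and equals $1$ outside $\{r<1-\delta/2\}$. Set
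\[
s=\chi_+e+\chi_-s_0 .
\]
Then $|\bar\p s|=O(1)$ and $|\nabla\bar\p s|=O(k^{1/2})$. We claim that for large $k$,
\begin{equation}\label{eqn:s}
\max\{|s|,\;k^{-1/2}|\nabla s|\}\ge\eta/4\qquad\text{on }X.
\end{equation}
There are three regions.
\begin{itemize}
\item Outside $\{r<1+k^{-1}\log k\}$, the term $\chi_+e$ is $O(k^{1-2\pi})$ in $C^1$. Here \eqref{eqn:s} follows from \eqref{eqn:transverse} for $N=X$.
\item Where $e\ge\eta/4$, the norm $|\nabla e|$ is at least a constant times $k$, and it dominates $|\nabla(\chi_-s_0)|=O(k^{1/2})$.
\item At the remaining points, $1<r<1+k^{-1}\log k$ and $e<\eta/4$. They lie within distance $o(k^{-1/2})$ of $\{r=1\}$. By the $C^2$ bound on $s_0$, either $|s_0|\ge\eta/2$ or $|\nabla s_0|_\xi|\ge\eta k^{1/2}/2$. In the first case $|s|\ge\eta/4$. In the second we use $\nabla s|_\xi=\nabla s_0|_\xi$.
\end{itemize}

By \eqref{eqn:s}, $|\p s|>|\bar\p s|$ along $D:=s^{-1}(0)$, so $D$ is a symplectic surface. It misses $\p X$, where $s=e$. Near $C$ we have $s=s_0$, so $D$ meets each surface in $C$ transversely and positively. The number of intersections is $k$ times the area of that surface, hence nonzero.

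On $X\setminus D$ put $f=-\log|s|^2$ and write $\nabla s/s=-\frac12df-2\pi ik\mu$. Then $\mu$ is a real primitive of $\omega$, equal to $r\alpha$ near~$\p X$.

\smallskip
\emph{Step 3: connectedness.}
We follow Donaldson's proof of the Lefschetz theorem \cite{Do}. Taking antilinear parts above gives
\[
-df\circ J=4\pi k\mu+4\operatorname{Im}(\bar\p s/s).
\]
At a critical point of $f$ we have $|\p s|=|\bar\p s|=O(1)$, so $|s|\ge\eta/4$ by \eqref{eqn:s}. At such a point, therefore, $-d(df\circ J)=4\pi k\omega+O(k^{1/2})$, and the Hessian of $f$ has positive trace on every complex line. A small Morse perturbation of $f$ thus has only critical points of index at most~$2$.

The function $f$ is minimal along $\p X$ and tends to $+\infty$ at~$D$. So the complement of a tubular neighborhood $\nu(D)$ is built on $\p\nu(D)$ with handles of index at least~$2$. Since this complement is connected, so is~$D$.

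Finally, perturb $s$ slightly so that $D$ avoids the double points of $C$, and isotope $C$ by \cite[Lemma~2.3]{Go} to make its intersections with $D$ orthogonal.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:others}}\label{sec:proofs}

\begin{prop}\label{prop:complement}
Let $V$ and $Z$ be nonempty closed embedded symplectic surfaces, possibly disconnected, in the interior of a cap $(X,\omega)$ of~$M$. Assume that they meet orthogonally, that $V\cup Z$ is connected, and that each component of $V$ has square~$0$. Assume also that $\omega$ has a primitive on $X\setminus(V\cup Z)$ restricting to a contact form on~$M$.

Then $M\ecob Y$, where $Y$ is supported by a spinal open book whose pages and vertebrae are the components of $V$ and of $Z$ respectively, with a disk removed around each point of $V\cap Z$. Each such point gives one neck, of multiplicity~$1$.
\end{prop}

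\begin{proof}
The germ of $V\cup Z$ is a standard plumbing \cite[Theorem~3.1]{GS}. In it, each surface is the zero set of a nonnegative moment map for a circle action rotating its normal disks. Near a double point the two actions form the standard torus action on~$\CC^2$. Delete the region where some moment map is less than $\epsilon$, and round the corners torus-invariantly. Let $Y$ be the new boundary component.

Over $Z\setminus V$ and over $V\setminus Z$, the hypersurface $Y$ is a circle bundle. Its oriented characteristic direction $v$ is minus the generator of the relevant action. Over the rounded corners, $v$ is a nonnegative combination of these two directions.

Take the bundle over the punctured $Z$, with fibers oriented by $v$, as the spine, and take the corners as the necks. The normal bundle of $V$ is trivial. So there is an equivariant map $\psi$ from its circle bundle to $S^1$ that increases along $v$ and agrees with minus the angular coordinate near the double points. This defines the paper. Pages are oriented by $\omega$, and their oriented boundaries are oriented fibers of the spine.

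For the form \eqref{eqn:alpha} we have $\alpha(v)=p+Kq$, with functions $p,q$ independent of~$K$. Here $q\ge0$, and $q$ vanishes only where $v$ is a positive multiple of $\p_\theta$, in which case $p>0$. So $\alpha(v)>0$ for large $K$, that is, $\alpha\wedge\omega|_{TY}>0$.

We conclude with Eliashberg's deformation \cite{El1}. Let $\mu_Y$ be the restriction of the given primitive to $Y$, and attach $[0,t_0]\times Y$ with the symplectic form $d(\mu_Y+t\alpha)$. After adjustment by an exact form near $Y$, the given primitive extends as $\mu_Y+t\alpha$. For large $t_0$, the form $\mu_Y+t_0\alpha$ is contact, with kernel isotopic to $\ker\alpha$ by Gray's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(ii). Plumb a sphere and a torus, both of square~$1$ and area~$2$, at one point. The area vector is the image of $(1,1)$ under the intersection matrix. Since $(1,1)$ has positive entries, the configuration has a concave neighborhood \cite[Prop.~1.5]{LM1}. By \cite{EH}, the overtwisted manifold $M'$ is cobordant to the boundary of this neighborhood. Stacking the pieces gives the desired cap.

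(ii)$\Rightarrow$(iii). Apply Theorem~\ref{thm:divisor} to the union $C$ of the sphere and the torus. Blow up the double point of $C$, using a small ball disjoint from $D$, and let $E$ be the exceptional sphere. The complement of $E$ is symplectomorphic to the complement of the closed ball, so the primitive persists outside $D\cup E$. The proper transform $V$ of $C$ is a disjoint union of a sphere and a torus, both of square~$0$.

Apply Proposition~\ref{prop:complement} with $Z=D\sqcup E$. The sphere gives a planar page with exactly one boundary circle on the spine component coming from~$E$. That component also meets a page of genus one. So $Y$ has primitive planar torsion.

(iii)$\Rightarrow$(i). Perform spine removal along the set $R$ of Definition~\ref{defn:primitive}. The page $P$ becomes a disk. By Lemma~\ref{lemma:OT}, the new boundary component containing it is overtwisted. Cap the other components. The overtwisted boundary is so far only weakly convex, and we make it strongly convex by Gay's trick \cite[\S3.7]{W1}: attach Weinstein handles away from an overtwisted disk until it is a rational homology sphere, and then apply \cite{El1}.
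\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:others}]
(a) Given a sphere $S$ of square~$0$, apply Theorem~\ref{thm:divisor} to $C=S$, and then Proposition~\ref{prop:complement} with $V=S$ and $Z=D$. Conversely, as in \cite{LVW1}, removing all spine components that meet a planar page creates a boundary component fibered by symplectic spheres of square~$0$. Now cap every component.

(b) If $M\cob S^3$, then some cap of $M$ contains a sphere $C$ of square~$1$. Choose $D$ as before and blow up a point of $C\setminus D$. Apply Proposition~\ref{prop:complement} to the proper transform of $C$ and to $Z=D\sqcup E$. The resulting planar page is primitive.

Conversely, let $P$ be a primitive planar page. If $P$ and $Z$ exhibit primitive planar torsion, use Theorem~\ref{thm:main} and \cite{EH}. If not, then after spine removal along $R$ all pages meeting $Z=\Sigma\times S^1$ are disks. The boundary component containing $Z$ is then $\p(\Sigma\times\DD^2)$, which is $S^3$ or a connected sum of standard copies of $S^1\times S^2$. Weinstein $2$-handles turn it into $(S^3,\xi_0)$, which can be made strongly convex by \cite{El1}. Cap the other components.
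\end{proof}

\subsection{A holomorphic model for the negative end}\label{sec:model}

From now on $M$, $X$ and $S$ are as in Theorem~\ref{thm:divisible}. After scaling $\omega$ and attaching a piece of the symplectization, we may assume $\omega|_{TM}=d\alpha$ with $\alpha$ as in \eqref{eqn:alpha}. Put $A=\int_S\omega$.

Choose $g(\rho)\ge0$, supported in $(\frac12,\frac58)$, with $\int ga'\,d\rho=-1$. There is a $1$-form $\lambda$ with $d\lambda=g\,d\alpha$ such that:
\begin{itemize}
\item $\lambda=d\theta$ on the spine and for $\rho\le\frac12$;
\item $\lambda$ is a positive constant times $d\psi$ for $\rho\ge\frac58$ and on $M_P$;
\item on the necks, $\lambda$ is a combination of $d\theta$ and $d\psi$ with coefficients depending only on~$\rho$.
\end{itemize}
Then $\lambda\wedge d\alpha>0$, so $(d\alpha,\lambda)$ is a stable Hamiltonian structure. Denote its Reeb field by~$R_\lambda$.

Let $\varphi:(-\infty,0]\to\RR$ be uniformly small, with $\varphi'>0$ and $\varphi(t)=t$ near~$0$. Attach the end $(-\infty,0]\times M$ with the symplectic form
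\[
d(\alpha+\varphi\lambda)=(1+\varphi g)\,d\alpha+\varphi'\,dt\wedge\lambda ,
\]
using the collar normal form of \cite[\S3.5]{W1}. Call the result~$\wX$. On the end, our almost complex structures will be $\RR$-invariant, send $\p_t$ to $R_\lambda$, and restrict to $d\alpha$-compatible structures on $\ker\lambda$.

Let $u$ be a holomorphic curve in $\wX$ of area at most~$A$. The integral $F(t)$ of $\lambda$ over the slice of $u$ at height $t$ is nondecreasing in $t$, because $u^*d\lambda\ge0$. Also $\int\varphi'F\,dt\le A$. Hence
\[
F(t)\le\Theta:=A/|\varphi(-1)|\qquad\text{for }t\le-1 .
\]
This bounds the Hofer energy. It also shows that only orbits of period at most $\Theta$ can appear in a limit of such curves. We call these orbits \textbf{short}.

We now make two small perturbations of $\alpha$ in regions where $d\lambda=0$, and extend them by exact perturbations of $\omega$ near~$\p X$. They do not affect $\lambda$, $A$ or~$\Theta$.

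First, add $\epsilon H\,d\theta$, where $H$ is as follows. On $\Sigma$ it is a Morse function with $H<1$. On the necks it depends only on $\rho$, equals $1-(\rho-\frac18)^2$ for $\rho\le\frac14$, is nonincreasing after that, and vanishes for $\rho\ge\frac12$. For small $\epsilon$, the only short orbits in the spine or in $\{\rho\le\frac14\}$ are the circles $\{*\}\times S^1$ over critical points of $H$ and their covers. We call these \textbf{vertical}. They are nondegenerate, except that those in the tori $\{\rho=\frac18\}$ form Morse--Bott families. The short orbits in $\{\frac14<\rho<\frac34\}$ lie in Morse--Bott tori, by the condition on $-a'/b'$.

Second, fix an invariant torus $\{\rho=\rho_1\}$ of irrational slope in each neck, with $\frac58<\rho_1<\frac34$. Perturb $\alpha$ generically on $\{\rho>\rho_1\}\cup M_P$ so that the short orbits there are nondegenerate.

All short orbits are now nondegenerate or Morse--Bott, so the compactness theorem of \cite{BEHWZ} applies to curves of area at most~$A$. Every short orbit that is not vertical lies outside the spine and has $\int d\psi>0$.

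On $\{0\le\rho\le\rho_1\}$ choose $J$ invariant in $(\phi,\theta)$, with $J\p_\rho$ tangent to the tori, and with $J\p_\rho=\p_\phi$ near $\rho=\frac18$. Near $\rho=\frac18$ we have $R_\lambda=\p_\theta+\kappa x\,\p_\phi$, where $x=\rho-\frac18$ and $\kappa>0$ is constant. A graph $\zeta(t,\theta)=x+i\phi$ is therefore holomorphic exactly when
\begin{equation}\label{eqn:linear}
\p_t\zeta=-i\,\p_\theta\zeta-\kappa\operatorname{Re}\zeta .
\end{equation}

Let $M_{\rm in}$ be the union of the spine and the regions $\{\rho\le\frac18\}$. Then $\RR\times(M\setminus M_{\rm in})$ is foliated by \textbf{holomorphic pages}, as we now check. Where $\lambda$ is a multiple of $d\psi$, the pages at constant height $t$ are holomorphic. In the necks, $J\p_\theta$ is a combination of $\p_t$ and $\p_\rho$, with nonzero $\p_\rho$-component for $\rho>\frac18$. So the pages continue as cylinders $\{\phi=\text{const},\ t=t(\rho)\}$. By \eqref{eqn:linear} these have positive ends at simple vertical orbits in $\p M_{\rm in}$. At a neck of multiplicity $\ell$, a page has $\ell$ ends, on $\ell$ distinct orbits.

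Let $\tT\subset\p M_{\rm in}$ be the union of the tori approached by pages of genus zero.

Finally, extend $J$ over $X$ so that it is compatible and generic in the interior, and so that a small perturbation of $S$, still called $S$, is holomorphic. This is possible since embedded spheres of square~$0$ are automatically regular \cite{Mc}. By Stokes' theorem, every nonconstant finite energy curve in $\wX$ meets the interior of~$X$. So all simple curves with short asymptotic orbits are regular.

\subsection{The lower levels of a limit}

\begin{lemma}\label{lemma:lower}
Consider a holomorphic building that is a limit of curves in $\wX$ of area at most $A$, which are either spheres or planes with a simply covered end on~$\tT$. Then every nonconstant component of a lower level covers either a holomorphic page of genus zero or a trivial cylinder over an orbit in~$\tT$. In particular, all ends of the main level lie on~$\tT$.
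\end{lemma}

\begin{proof}
\emph{Step 1: the ends of the main level are vertical.}
Glue up a connected component of the union of the lower levels, and project it to~$M$. This gives a map $w:Q\to M$ from a compact planar surface. Its oriented boundary consists of short orbits and possibly one negatively oriented vertical orbit.

Each vertebra $\Sigma_i$ has positive genus. So there is a degree one map $\Sigma_i\to T^2$ that is constant near $\p\Sigma_i$. It induces a map $q_i:M\to T^2$ that is constant outside $\Sigma_i\times S^1$. The composition $q_i\circ w$ is constant on each boundary circle of $Q$. It therefore factors through $S^2$, and has degree zero.

Extend $d\psi$ over the spine to a $1$-form $\nu$ pulled back from $\Sigma$, chosen so that $d\nu$ is a linear combination of the forms $q_i^*\mathrm{vol}_{T^2}$. By Stokes' theorem, $\int_{\p Q}w^*\nu=0$. Vertical orbits contribute zero to this integral, and all other short orbits contribute positively. So all the orbits are vertical.

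\smallskip
\emph{Step 2: a connected nonconstant curve $v$ in $\RR\times M$ with vertical positive ends either covers a holomorphic page or lies in $\RR\times M_{\rm in}$.}
Otherwise $v$ has an isolated intersection with some holomorphic page, and hence with all nearby ones. Choose such a page $P$ whose asymptotic orbits differ from those of~$v$. The closure of the projection of $P$ to $M$ then misses the positive orbits of~$v$. So there is a $t_1$ such that $v\cap\{t\ge t_1\}$ misses every $\RR$-translate of~$P$.

Now translate $P$ upward. Since $t$ is bounded below on $P$, the intersections with $v$ stay in a compact set, and by positivity they cannot disappear. But eventually the translate lies in $\{t\ge t_1\}$, a contradiction.

\smallskip
\emph{Step 3.}
Short orbits in $M_{\rm in}$ are vertical, and pages have no negative ends. Descending through the levels, Steps~1 and~2 show that every lower component covers a page or lies in $\RR\times M_{\rm in}$. The pages that occur have genus zero, since the building does.

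Next ascend through the levels. Let $v$ be a component in $\RR\times M_{\rm in}$. By induction its negative ends lie on $\tT$, where $H$ is maximal. Its positive and negative ends have the same total multiplicity, because $d\theta$ is closed on $M_{\rm in}$. A simple vertical orbit has $\alpha$-action $1+\epsilon H$, so $\int v^*d\alpha\le0$. Hence $v$ covers a trivial cylinder, over an orbit in~$\tT$.
\end{proof}

\subsection{Intersections, and the proof of Theorem~\ref{thm:divisible}}

In this subsection a \emph{curve} is a simple finite energy curve in $\wX$ whose ends, if any, are short orbits in~$\tT$. Curves and planar pages define classes in $H_2(X,\tT)$. Symplectic area is a homomorphism on this group. It is positive on curves, and is at least some $\hbar>0$ on planar pages.

For curves $u$ and $v$, define $u\cdot v$ by pushing the ends of $v$ to parallel tori inside $M_{\rm in}$ and counting intersections. This is the relative intersection number for the $\theta$-invariant trivialization $\tau$, so it is symmetric. It is linear in $[u]\in H_2(X,\tT)$. It vanishes when $u$ is replaced by a page, since pages lie in $\p X$ and miss the parallel tori.

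\begin{lemma}\label{lemma:positivity}
\begin{enumerate}
\item Distinct curves satisfy $u\cdot v\ge0$, with equality only if they are disjoint and have no asymptotic orbit in common, even up to covering.
\item A plane $u$ satisfies $u\cdot u\ge0$. If $u\cdot u=0$, then its end is simply covered and its index is~$1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $\tT$ the function $t+i\theta$ is holomorphic, so ends are multivalued graphs solving \eqref{eqn:linear}. Consider the operator on the right of \eqref{eqn:linear}, on any cover of the circle. It has the eigenvalues $-\kappa$ and $0$, with constant eigenfunctions $1$ and~$i$. Winding numbers of eigenfunctions increase with the eigenvalue, and each occurs exactly twice \cite{HWZ}. So eigenfunctions with positive eigenvalue have winding at least~$1$.

The difference of two distinct sheets approaching the same orbit solves \eqref{eqn:linear} on a common cover, and decays as $t\to-\infty$. It therefore has winding at least~$1$ for $t\ll0$. The number $u\cdot v$ is the count of actual intersections plus a positive combination of these winding numbers \cite{Hu,Si}. This proves (1).

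For a plane whose end has multiplicity $k$, the relative adjunction formula \cite{Hu} reads
\[
u\cdot u=c_\tau(u)-1+2\delta(u)+w(u).
\]
Here $c_\tau$ is the relative Chern number, $\delta\ge0$ counts singularities, and the writhe $w(u)$ is a sum of $k-1$ winding numbers as above. Thus $w(u)\ge k-1$. With the end free to move in $\tT$, the spectrum just described gives Conley--Zehnder index $0$, so the Fredholm index is $2c_\tau(u)-1$; see \cite{W3}. Regularity forces $c_\tau(u)\ge1$, and (2) follows.
\end{proof}

Call a curve $u$ a \textbf{piece} if $[S]-[u]$ is a sum, possibly empty, of classes of curves and planar pages. Pieces have area at most~$A$.

\begin{lemma}\label{lemma:pieces}
If $u$ is a piece with $u\cdot u\ge0$, then $u\cdot v=0$ for every piece~$v$. In particular, a plane piece has index~$1$ and a simply covered end, and it shares no point and no asymptotic orbit with any other piece.
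\end{lemma}

\begin{proof}
Both $S$ and $u$ intersect every curve nonnegatively. Expanding $0=S\cdot S$ by means of the decomposition of $[S]$ containing $[u]$ gives $S\cdot u=0$. Expanding $0=S\cdot u$ by means of the decomposition containing $[v]$ gives $v\cdot u=0$. Now apply Lemma~\ref{lemma:positivity}.
\end{proof}

By Lemma~\ref{lemma:lower}, in any limit of sphere or plane pieces, the simple curves underlying the main level are again pieces.

The plane pieces form a $1$-manifold, and its map to the space of simple orbits in $\tT$ is injective by Lemma~\ref{lemma:pieces}. Call a torus $T\subset\tT$ \textbf{swept} if this $1$-manifold has a compact component $\nN_T$ whose planes end on~$T$. An injective continuous map between circles is onto, so $\nN_T$ then reaches every simple orbit in~$T$. Lemma~\ref{lemma:pieces} gives:
\begin{equation}\label{eqn:swept}
\text{\emph{every piece with an end on a swept torus $T$ belongs to $\nN_T$.}}
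\end{equation}

\begin{lemma}\label{lemma:tree}
In a limit of sphere or plane pieces, suppose that every plane underlying a component of the main level ends on a swept torus. Then all ends of the main level lie on swept tori.
\end{lemma}

\begin{proof}
Form a graph whose vertices are the connected components of the main level and those of the union of the lower levels. Its edges are the ends of the main level. The graph is a tree, since the building has genus zero. Call an edge \emph{bad} if its torus is not swept.

No main vertex has exactly one bad edge. Indeed, by \eqref{eqn:swept}, the irreducible component carrying that edge would have no end on a swept torus. It would thus have a single puncture, and would cover a plane ending on an unswept torus.

Now consider a lower vertex with an edge on a torus~$T$. If it contains a cover of a page approaching $T$, then this page has at least $m\ge2$ ends on distinct orbits in~$T$. These continue through covers of trivial cylinders up to the main level, so the vertex has at least two edges on~$T$. If it contains no such page, then it must carry the negative end of the whole building, and there is at most one vertex that does.

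So the bad edges form a forest with at most one vertex of degree one. Such a forest has no edges.
\end{proof}

\begin{lemma}\label{lemma:allswept}
Every plane piece ends on a swept torus.
\end{lemma}

\begin{proof}
We induct on area, in steps of $\hbar$; there are no curves of area at most~$0$. Let $u$ be a plane piece ending on~$T$. If its component in the moduli space is compact, then $T$ is swept. Otherwise some sequence in this component converges to a building that is not a smooth plane.

This building contains a page. If it did not, the lower levels would be trivial, and the main level would be a connected nodal curve with one simply covered puncture. Its punctured component would be a plane piece, which meets no other piece, so there would be no further components.

The planes in the main level therefore have area at least $\hbar$ less than that of~$u$. By induction and Lemma~\ref{lemma:tree}, all ends of the main level lie on swept tori. The negative end of the building continues upward through covers of trivial cylinders, so one of these tori is~$T$.
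\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:divisible}]
We first show, by McDuff's argument \cite{Mc}, that some limit of holomorphic spheres homologous to $S$ has a lower level. Suppose not, so that these spheres stay in a compact set and all their limits are closed nodal curves.

Consider such a limit. If one of its underlying simple spheres has nonnegative square, then by Lemma~\ref{lemma:pieces} it has square $0$ and is the only one. Its Chern number is even by adjunction, and $c_1(S)=2$, so the limit is simple and smooth. In any other limit, all the simple spheres have negative square, and thus index zero by adjunction and regularity. There are only countably many of these, and their complement in $\wX$ is connected. The smooth spheres homologous to $S$ cover a nonempty open and closed subset of that complement, hence all of it. This is impossible, since they stay in a compact set.

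So fix a limit with a lower level. By Lemmas~\ref{lemma:tree} and~\ref{lemma:allswept} and by \eqref{eqn:swept}, every punctured component of its main level covers a plane in one of the families~$\nN_T$. There are no nonconstant closed components, since by connectedness one of them would have to meet one of these planes. Therefore
\[
[S]=\sum_Tk_T[\Delta_T]+\sum_jn_j[P_j]\qquad\text{in }H_2(X,\tT),
\]
where $\Delta_T\in\nN_T$ and the $P_j$ are planar pages.

The end of $\Delta_T$ is simply covered. So $k_T$ equals the number of ends on $T$ of the pages $P_j$, counted with the weights~$n_j$. By hypothesis this is divisible by~$m$. A class $B\in H_2(X)$ has zero intersection with the pages, and hence
\[
S\cdot B=\sum_Tk_T\,(\Delta_T\cdot B)\equiv0\pmod m. \qedhere
\]
\end{proof}

\end{document}
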